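\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{prop1}{Proposition~1}
\newtheorem*{prop2}{Proposition~2}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema*}{Remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{nota}{Notation}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\s{\sigma}
\newcommand\inv{^{-1}}
\newcommand\sh{\mathrm{sh}}
\newcommand\hc{\mathrm{hc}}
\newcommand\rr{\mathrm{rr}}
\newcommand\rev{\mathrm{rev}}
\newcommand\cut[1]{\langle#1\rangle}

\begin{document}

\title{On the complexity of handle reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid group, word problem, handle reduction, subword reversing,
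braid ordering, lower bound}

\subjclass{20F36, 20F10, 68Q25}

\begin{abstract}
We prove that, for each $n \ge 3$, Dehornoy's handle reduction may need
$C_n \ell^{n-1}$ steps to compare two equivalent positive $n$-strand braid words of
length~$\ell$, in whatever order the handles are reduced. For every $n \ge 4$, this
disproves the conjecture that the method has quadratic time complexity. When the
number of strands is not fixed, $2^{\ell^{1/4}}$ steps may be needed, so handle
reduction is not a polynomial time algorithm.
\end{abstract}

\maketitle

We study the number of steps needed to recognize, by rewriting, that two braid words
are equivalent. Autord and Dehornoy~\cite{AuD} raised this question for the reduced
expressions of a permutation. They showed that the worst-case number of braid relations
is of order~$n^4$ in~$\mathfrak S_n$, and they asked how far a prescribed strategy, namely
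subword reversing~\cite{Dff}, can be from the optimum. Since then, Reiner and
Roichman~\cite{ReR} have found the exact maximal distance for the longest permutation,
and Marc~\cite{Mar} has proved that computing distances in braid-move graphs is NP-hard.

The main strategy whose complexity has remained unknown, even on a fixed number of
strands, is \emph{handle reduction}~\cite{Dfo}. It combines left and right reversing steps
with commutations. It solves the word problem, it decides the standard ordering of
braids, and it is extremely fast in practice. For an $n$-strand word of length~$\ell$, the
known upper bound is $2^{n^4\ell}$ steps. On the basis of experiments, Dehornoy conjectured
that, for each~$n$, the running time lies in~$O(\ell^2)$, see~\cite{Dfo} and
\cite[Chap.~XVI]{DDRW}. The gap between these bounds motivated the study of reversing
in~\cite{DeW}, and it is also discussed in~\cite{Dhh}. The absence of a polynomial bound is
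noted as recently as in~\cite{Fec}. To our knowledge, no superquadratic lower bound
has been obtained.

We show that the conjecture is false. Below, $\Delta_n$ is Garside's fundamental braid.

\begin{prop1}
Assume $n \ge 3$, $k \ge 1$, and $s \ge 2n(k+4n)$. Then there exist two positive words
$u, v$ representing~$\Delta_n^s$ such that every sequence of handle reductions from
$u\inv v$ to the empty word has at least $k^{n-1}$ steps.
\end{prop1}

In terms of the length of the input, this gives

\begin{prop2}
There exist positive constants~$C_n$ such that,

$\bullet$ for each $n \ge 3$ and each $\ell$ large enough, some $n$-strand word of length at
most~$\ell$ representing~$1$ requires at least $C_n \ell^{n-1}$ handle reductions,

$\bullet$ for each $\ell$ large enough, some word of length at most~$\ell$ representing~$1$,
on at most $\ell^{1/4}$ strands, requires at least $2^{\ell^{1/4}}$ handle reductions.
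\end{prop2}

So quadratic complexity fails from four strands on, and no exponent works for
all~$n$. The bounds hold for \emph{every} order of reduction, hence they cannot be
avoided by choosing the handles more cleverly. By contrast, the words of Proposition~1
are connected by a number of braid relations that is polynomial in~$n$ and~$\ell$
(Remark~\ref{R:Dist}).

The proof rests on the following mechanism. When handle reduction moves a strand
leftwards behind a braid~$X$, it rewrites~$X$ as an irreducible fraction~$P\inv Q$. Before
the strand can move back in front of~$X$, the handles of that fraction have to be
reduced. So a strand that turns $k$~times around~$X$ makes the algorithm solve essentially
the same problem $k$~times. We arrange that the word describing these turns is itself
an irreducible fraction, and that it has very few expressions. The construction can then be
iterated, and each new strand multiplies the number of steps by~$k$.

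Section~1 contains general facts about handles. Section~2 analyzes one turn, and
Section~3 carries out the induction.

\begin{rema*}
All our results are lower bounds. We do not decide whether handle reduction is polynomial
for each fixed~$n$, nor whether its space complexity is linear.
\end{rema*}

\section{Handle reduction}

\subsection{Braids and handles}

An \emph{$n$-strand word} is a word in the letters $\s_i^{\pm1}$ with $1 \le i < n$, and $i$ is
the \emph{level} of~$\s_i^{\pm1}$. We write $[w]$ for the braid represented by~$w$, dropping
the brackets when no confusion can arise. We view the braid group~$B_n$ as a subgroup
of~$B_{n+1}$, and $B_n^+$ is the monoid of positive braids. A word is
\emph{positive--negative} if it is $uv\inv$ with $u, v$ positive.

\begin{nota}
We put $\delta_j = \s_1 \s_2 \cdots \s_j$ and $\rho_j = \s_j \cdots \s_2 \s_1$, both empty for
$j = 0$. The shift~$\sh$ maps each~$\s_i$ to~$\s_{i+1}$. We put $H_n = \sh(B_{n-1})$ and
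$H_n^+ = \sh(B_{n-1}^+)$. The word~$w$ read backwards is denoted by~$\rev(w)$.
\end{nota}

We use the following standard results, see \cite{Gar}, \cite{ElM}, or \cite[Chap.~9]{Eps}.

(G1) Equivalent positive words are connected by the relations
$\s_i\s_j\s_i = \s_j\s_i\s_j$ for $\vert i-j\vert = 1$ and $\s_i\s_j = \s_j\s_i$ for
$\vert i-j\vert \ge 2$.

(G2) A positive braid that is right divisible by~$\s_i$ and~$\s_j$ is right divisible by
$\s_i\s_j\s_i$ if $\vert i-j\vert = 1$, and by $\s_i\s_j$ if $\vert i-j\vert \ge 2$.

(G3) Each braid of~$B_n$ has a unique \emph{irreducible left fraction}~$P\inv Q$, where $P, Q$
lie in~$B_n^+$ and have no nontrivial common left divisor. All its left fractions have the
form $(gP)\inv(gQ)$ with $g$ positive. The symmetric result holds for right
fractions~$PQ\inv$.

(G4) The left and the right divisors of~$\Delta_n^s$ coincide. They are the products of
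$s$~positive braids in each of which any two strands cross at most once. Conjugation
by~$\Delta_n$ preserves~$B_n^+$, the braid $\Delta_n^2$ is central in~$B_n$, and we have
\begin{equation}
\label{E:Delta}
\rho_{n-1}\delta_{n-1} = \Delta_n^2\Delta_{n-1}^{-2},
\qquad
\delta_{n-1}\, x \,\delta_{n-1}\inv = \sh(x) \mbox{\quad for $x$ in~$B_{n-1}$}.
\end{equation}

We say that a divisor of~$\Delta_n^s$ has \emph{height at most~$s$}. By~(G4), height is
subadditive and invariant under~$\rev$, and it does not increase when one passes to a
divisor, or from~$B_n$ to~$B_{n+1}$. We also use the fact that the signed number of crossings
of two given strands depends only on the braid.

\begin{defi}[\cite{Dfo}]
A \emph{handle of level~$i$} is a word $\s_i^e\, v\, \s_i^{-e}$, with $e = \pm1$, such that $v$
contains no letter of level~$i$ or~$i-1$. It is \emph{permitted} if all letters of level~$i+1$
in~$v$ have the same sign. \emph{Reducing} a permitted handle means deleting its two end
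letters and replacing each~$\s_{i+1}^d$ in~$v$ with $\s_{i+1}^{-e}\s_i^d\s_{i+1}^e$. A
\emph{reduct} of a word~$w$ is a word obtained from~$w$ by finitely many such steps, applied to
factors.
\end{defi}

Reduction preserves the represented braid. Dehornoy's theorem~\cite{Dfo} says that every
sequence of reductions terminates, that the final word is \emph{definite}, meaning that it
does not contain both~$\s_1$ and~$\s_1\inv$, and that the final word is empty if the braid is
trivial. Some accounts only allow letters of level larger than~$i$ in~$v$. Such handles are
special cases of the above ones, so our lower bounds apply to that variant too.

Call a step \emph{trivial} if the handle contains no letter of level~$i+1$. Free reductions
are trivial steps. As is done for reversing in~\cite{AuD}, we shall not count trivial steps.

\begin{defi}
The \emph{handle complexity}~$\hc(w)$ is the minimal number of nontrivial steps in a sequence
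of reductions from~$w$ to a definite word.
\end{defi}

Exchanging two adjacent letters whose levels differ by at least two does not change which
pairs of letters bound a handle, nor which handles are permitted or trivial. It changes the
result of a reduction only by exchanges of the same kind. So, \emph{from now on, words are
considered up to such commutations}. Reduction is also compatible with $w \mapsto w\inv$, and
with the \emph{mirror} map, which changes the sign of every letter. Both maps preserve~$\hc$.

We shall often cut a handle in two. A letter~$\s_j^e$ of a word~$T$ is \emph{exposed} if no
letter of level~$j$ or~$j-1$ follows it in~$T$. Then $T\s_j^{-e}$ ends with a handle. If that
handle is permitted, we denote by~$T\cut j$ the result of reducing it. For instance, we have
\begin{equation}
\label{E:Front}
(\s_i\s_{i+1}\cdots\s_r)\cut j = \s_{j+1}\inv\, \s_i\s_{i+1}\cdots\s_r
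\mbox{\quad for $i \le j < r$}.
\end{equation}
Assume that a permitted handle of a word~$TM$ begins in~$T$ and ends in~$M$. Its first
letter~$\s_j^e$ is exposed in~$T$. As reduction acts letter by letter, the result is
$T\cut j\, M'$, where $M'$ comes from~$\s_j^eM$ by reducing the handle that begins with the
first letter.

\subsection{Shallow words}

We say that a word~$w$ is \emph{drawn from} a braid~$g$ if $g[w']$ is positive for every
prefix~$w'$ of~$w$, including the empty one. The next lemma is one half of the boundedness
property used in the termination proof of~\cite{Dfo}. We recall the argument.

\begin{lemm}
\label{L:Drawn}
Being drawn from~$g$ is preserved by commutations and by reductions.
\end{lemm}

\begin{proof}
Assume $\vert i-j\vert \ge 2$. If $x$, $x\s_i^e$, and $x\s_j^d$ are positive, so is
$x\s_i^e\s_j^d$. This follows from~(G2) for $e = d = -1$, and it is clear otherwise. This
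settles the case of commutations.

Now consider a permitted handle $\s_i^ev\s_i^{-e}$, and let $x_0, x_1, \dots$ be the
successive braids~$g[w']$ visited along~$v$. After reduction, the braids visited are the
$x_t\s_i^{-e}$, together with $x_t\s_i^{-e}\s_{i+1}^{-e}$ whenever $x_t$ is an endpoint of a
letter of level~$i+1$. For $e = -1$ all of them are positive.

Assume $e = 1$. Following the path backwards if needed, we may assume that the letters of
level~$i+1$ in~$v$ are negative. We know that $x_0\s_i\inv$ is positive. Assume that
$x_t\s_i\inv$ is positive. If the next letter commutes with~$\s_i$, then $x_{t+1}\s_i\inv$ is
positive by the first paragraph. If it is~$\s_{i+1}\inv$, then (G2) gives
$x_t = y\s_i\s_{i+1}\s_i$ with $y$ positive, and the next three braids visited are $y\s_i$,
$y$, and $y\s_{i+1} = x_{t+1}\s_i\inv$.
\end{proof}

\begin{defi}
A word~$w$ is \emph{shallow} if it is drawn from every braid~$g$ such that $g$ and~$g[w]$ are
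positive.
\end{defi}

\begin{lemm}
\label{L:Shallow}
$(i)$ Every reduct of a shallow word is shallow.

$(ii)$ If $w$ is shallow and $u, v$ are positive words, then $uwv\inv$ is shallow. In
particular, positive--negative words are shallow.

$(iii)$ If $p, q$ are positive words and $p\inv q$ is shallow, then $[p]\inv[q]$ is an
irreducible left fraction.
\end{lemm}

\begin{proof}
Point~$(i)$ follows from Lemma~\ref{L:Drawn}. For~$(ii)$, if $g$ and $g[uwv\inv]$ are positive,
so are $g[u]$ and~$g[uw]$, and the result follows. For~$(iii)$, let $P\inv Q$ be the
irreducible left fraction of~$[p\inv q]$, and write $[p] = gP$ with $g$ positive. As $p\inv q$
is drawn from~$P$, the braid $P[p]\inv = g\inv$ is positive, so $g = 1$.
\end{proof}

\subsection{Walls}

The following word will protect a factor from its surroundings. For $n \ge 3$, we put
$$\Omega_n = \s_1\, \s_2^2\, \s_3^2 \cdots \s_{n-1}^2 \cdots \s_3^2\, \s_2^2\, \s_1,$$
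so that $\Omega_3 = \s_1\s_2^2\s_1$.

\begin{lemm}
\label{L:Wall}
Let $w$ be a positive--negative $n$-strand word. Assume that each of the $n$-strand words
$y, y'$ either is positive, or has the form $\s_{n-1}\inv\cdots\s_1\inv\,\kappa\,\s_1$ with
$\kappa$ a positive word without~$\s_1$. Then we have
$$\hc(y\,\Omega_n\, w\, \Omega_n\inv\, y'^{-1}) \ge \hc(w).$$
\end{lemm}

\begin{proof}
In a reduct of~$w$, no $\s_1\inv$ precedes a~$\s_1$. Indeed, a word with this property has at
most one handle of level~$1$, and the letters of level~$1$ created by reducing it all have the
same sign. So, in a reduct of~$w$ that is not definite, the first letter of level~$1$ is
positive and the last one is negative.

In a reduct of~$y$, the last letter of level~$1$, if any, is positive. This is clear if $y$ is
positive. Otherwise, the letters~$\s_2$ of~$\kappa$ are untouched until the unique handle of
level~$1$ is reduced, and after that step all letters of level~$1$ are positive. The same
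holds for~$y'$.

Now consider a word $y_1\Omega_nw_1\Omega_n\inv y_1'^{-1}$, where $y_1, w_1, y_1'$ are reducts
of $y, w, y'$, and $w_1$ is not definite. By the above, no handle of level~$1$ meets the
factors~$\Omega_n^{\pm1}$. Nor does a handle of level $j \ge 2$, because $\Omega_n$ is positive
and contains~$\s_{j-1}$ both before its first~$\s_j$ and after its last~$\s_j$. So, until the
central factor becomes definite, each step takes place inside one of the three factors, and
the whole word is not definite.
\end{proof}

\section{The cost of one turn}

In this section we fix $m \ge 3$ and work with $m+1$ strands. We put
$$O_j = \s_j\s_{j+1}, \qquad O = O_{m-1}\cdots O_2O_1, \qquad U = \rev(O), \qquad D = OU.$$
In the diagram of~$D$, the last two strands turn once around the others, side by side and
without crossing one another. The word~$D$ begins and ends with~$\s_{m-1}$. In~$B_{m+1}$ we
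have
\begin{equation}
\label{E:OU}
\s_mO = O\s_1 = \rho_{m-1}\rho_m, \qquad U\s_m = \s_1U = \delta_m\delta_{m-1},
\end{equation}
whence, by~\eqref{E:Delta},
\begin{equation}
\label{E:D}
[D] = \s_m^{-2}\,\Delta_{m+1}^2\,\Delta_{m-1}^{-2}.
\end{equation}

\subsection{The main estimate}

We need a mild nondegeneracy condition.

\begin{defi}
A braid of~$B_m^+$ is \emph{sweeping} if it has a positive word in which the letters
$\s_{m-1}, \dots, \s_2, \s_1$ occur in this order, not necessarily consecutively.
\end{defi}

\begin{lemm}
\label{L:Sweep}
No right divisor of an element of~$B_{m-1}^+H_m^+$ is sweeping.
\end{lemm}

\begin{proof}
Let $\s_j$ act on $\{1, \dots, m\}$ by sending $j+1$ to~$j$ and fixing the other points. These
maps satisfy the braid relations, so they define a right action of~$B_m^+$. A positive word
sends $m$ to~$1$ if and only if $\s_{m-1}, \dots, \s_1$ occur in it in this order. Hence all
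positive words of a sweeping braid have this property. An element of~$B_{m-1}^+H_m^+$ has a
positive word in which no~$\s_1$ follows a~$\s_{m-1}$, so it is not sweeping. Finally, a left
multiple of a sweeping braid is sweeping.
\end{proof}

Our aim is the following result. It says that undoing one turn costs as much as reducing a
certain fraction on one strand fewer.

\begin{prop}
\label{P:Turn}
Let $z$ be a braid of~$B_m$, and let $P\inv Q$ be the irreducible left fraction of
$X = \delta_{m-1}z\delta_{m-1}\inv$. Assume that $P$ and~$Q$ are sweeping, and that
\begin{equation}
\label{E:Hyp}
\hc(\rho_{m-1}\,p\inv q\,\rho_{m-1}\inv) \ge \theta
\end{equation}
holds for all positive words $p, q$ representing $P, Q$. Let $Y$ be a shallow word
representing $\s_m^{-a}z\s_m^a$, with $a \ge 1$, and let $L$ be a positive word ending
with~$\s_{m-1}$. Then there exists a reduct~$Y'$ of~$DYD\inv$ satisfying
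$$\hc(L\,DYD\inv L\inv) \ge \theta + \hc(L\,Y'L\inv).$$
\end{prop}

We keep this notation until the end of the section. The proof consists in describing the
words that can be reached from $LDYD\inv L\inv$. We first describe what becomes of the two
halves~$O$ and~$U$ of~$D$.

\subsection{Caps and tame words}

\begin{defi}
A \emph{cap} of \emph{weight}~$\mu$ is a word
$$K = \s_m^{-\mu_m}\,O_{m-1}\,\s_{m-1}^{-\mu_{m-1}} \cdots O_2\,\s_2^{-\mu_2}\,O_1$$
with all $\mu_j \ge 0$ and $\mu_2 + \dots + \mu_m = \mu$.
\end{defi}

\begin{lemm}
\label{L:Cap}
Let $K$ be a cap of weight~$\mu$. The handles of~$LK$ are the factors~$O_j\s_j\inv$ of~$K$,
and reducing one of them changes~$K$ into a cap of weight~$\mu$. The exposed letters of~$LK$ are
the two letters of~$O_1$, and $K\cut1$ is a cap of weight~$\mu+1$.
\end{lemm}

\begin{proof}
The letters of level~$j$ in~$K$ are, in this order, the first letter of~$O_j$ if $j < m$, and
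then, if $j > 1$, the $\mu_j$ letters~$\s_j\inv$ and the second letter of~$O_{j-1}$. The latter
is immediately preceded by~$\s_{j-1}$ and, if $j > 2$, it is followed by the
letter~$\s_{j-1}$ of~$O_{j-2}$. Moreover, $L$ is positive, and none of its letters~$\s_m$ is
exposed. This determines the handles and the exposed letters. The remaining assertions follow
from $O_j\cut j = \s_{j+1}\inv O_j$.
\end{proof}

To follow~$U$, we keep track of the strands involved in each crossing. This is in the spirit
of the names of~\cite{AuD} and of the layered words of~\cite{DeW}.

\begin{defi}
In the diagram of a word~$F$, call \emph{red} the two strands that start at positions~$1$
and~$2$, and call the other strands \emph{black}. We say that $F$ is \emph{tame} if each of its
letters~$\s_j^e$ satisfies the following conditions, where positions are read just before the
letter:

(T1) we have $e = 1$ if and only if position~$j$ is red and position~$j+1$ is black;

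(T2) if $e = -1$, then one of the positions $1, \dots, j$ is red.

\noindent We denote by~$\rr(F)$ the number of crossings of the two red strands.
\end{defi}

The word~$U$ is tame. In a tame word the two red strands only cross negatively, so $\rr(F)$
depends only on~$[F]$.

\begin{lemm}
\label{L:Tame}
Consider a permitted handle $\s_j^ev\s_j^{-e}$ in a word~$F$. Assume that all letters of~$F$
satisfy~{\rm(T1)}, and that all letters except possibly the last one of the handle
satisfy~{\rm(T2)}.

$(i)$ Either $v$ contains exactly one letter of level~$j+1$ and this letter is positive, or the
color of position~$j+1$ is constant along~$v$.

$(ii)$ Reducing the handle gives a tame word.
\end{lemm}

\begin{proof}
Assume that $v$ contains $r$~letters of level~$j+1$, all equal to~$\s_{j+1}^d$. Let $\alpha$ be
the strand at position~$j$ along~$v$, and let $\beta_0, \dots, \beta_r$ be the successive strands
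at position~$j+1$. Put $\varepsilon(\gamma,\gamma') = 1$ if $\gamma$ is red and $\gamma'$ is
black, and $\varepsilon(\gamma,\gamma') = -1$ otherwise. Then (T1) gives
\begin{equation}
\label{E:Signs}
\varepsilon(\beta_0,\alpha) = e, \qquad
\varepsilon(\beta_{t-1},\beta_t) = d \mbox{\ \ for $1 \le t \le r$}, \qquad
\varepsilon(\alpha,\beta_r) = -e.
\end{equation}

$(i)$ We may assume $r \ge 1$. If $d = 1$, then $r = 1$, since otherwise $\beta_1$ would be
both black and red. If $d = -1$, a red~$\beta_{t-1}$ is never followed by a black~$\beta_t$.
Now $\beta_0$ is red if $e = 1$, and $\beta_r$ is black if $e = -1$. So all~$\beta_t$ have the
same color.

$(ii)$ By~$(i)$, for $1 \le t \le r$, the strand~$\beta_{t-1}$ has the color of~$\beta_0$, and
$\beta_t$ has the color of~$\beta_r$. The three letters $\s_{j+1}^{-e}\s_j^d\s_{j+1}^e$ that
replace the $t$th letter~$\s_{j+1}^d$ cross the ordered pairs $(\alpha,\beta_t)$,
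$(\beta_{t-1},\beta_t)$, and $(\beta_{t-1},\alpha)$. By~\eqref{E:Signs}, they satisfy~(T1). If
some position smaller than~$j$ is red along~$v$, they satisfy~(T2) as well. Otherwise, (T1)
or~(T2) for the first letter of the handle shows that $\beta_0$ is red. Then $\beta_{t-1}$ is
red, and it lies at positions $j$, $j$, $j+1$ before the three letters, so (T2) holds again.
Each other remaining letter crosses the same strands as before, and has the same set of
strands on its left.
\end{proof}

\subsection{Standard decompositions}

\begin{defi}
A \emph{side} is a quadruple $(K, F, c, f)$, where $K$ is a cap, say of weight~$\mu$, $F$ is a
word, $c$ is an integer, and $f$ is a braid of~$B_m$. It is required to have one of the
following four types, each of which comes with an integer~$i$.

$\bullet$ Type~1: $F$ is tame and ends with~$\s_{m-1}$, its red strands end at positions~$m$
and~$m+1$, and $c \ge 1$. Here $i = m$.

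$\bullet$ Type~2: $F = F_0\,\s_i\inv\,\s_{i+1}\cdots\s_m$ with $1 \le i \le m-1$, the word~$F$ is
tame, its red strands end at positions~$i$ and~$m+1$, and $c = 0$.

$\bullet$ Type~3: $F = N\s_2\cdots\s_m$, where $N$ is a negative word with all levels at
least~$3$, and $c = 0$. Here $i = 1$.

$\bullet$ Type~4: $F = N\delta_m$, where $N$ is a negative word with all levels at least~$2$, and
$c = 0$. Here $i = 1$.

\noindent In types 1, 2, 3, we require in addition
\begin{equation}
\label{E:Side}
\mu + \rr(F) + c = a \mbox{\quad and \quad} f = h\inv\delta_{i-1} \mbox{ for some $h$ in~$H_m^+$}.
\end{equation}
In type~4, we require that $\mu = a+1$ and that $f\inv$ be positive.
\end{defi}

The first equality in~\eqref{E:Side} locates the $a$~negative crossings of the prefix~$\s_m^{-a}$
of~$[Y]$. The integer~$c$ counts those that have not yet entered~$KF$.

\begin{defi}
A \emph{standard decomposition} of a word~$W$ consists of two sides $(K,F,c,f)$ and
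$(K',F',c',f')$, with weights $\mu$ and~$\mu'$, and of a word~$M$, satisfying
$$W = LKF\cdot M\cdot(LK'F')\inv$$
and the following conditions, in which $Z$ stands for the word $\s_m^c\,M\,\s_m^{-c'}$:

(S1) we have $f\,[Z]\,f'^{-1} = X$, so in particular $[Z]$ lies in~$B_m$;

(S2) the word~$Z$ is drawn from some braid of~$B_m^+$;

(S3) the word $\s_1^{a+1-\mu}\,FMF'^{-1}\,\s_1^{-(a+1-\mu')}$ is shallow and represents~$\sh(X)$.
\end{defi}

Taking inverses exchanges the two sides and replaces~$X$ with~$X\inv$. So every statement about
the left side has a counterpart for the right side.

\begin{lemm}
\label{L:Start}
The word $LDYD\inv L\inv$ has a standard decomposition.
\end{lemm}

\begin{proof}
Take $M = Y$ and both sides equal to $(O, U, a, \delta_{m-1})$, which has type~1. Then
$[Z] = z$, whence~(S1). Put $g = P\delta_{m-1}$. Both $g$ and $gz = Q\delta_{m-1}$ are
positive. By Lemma~\ref{L:Shallow}, the word~$Z$ is shallow, so it is drawn from~$g$. The word
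of~(S3) is shallow by the same lemma. By~\eqref{E:OU} and~\eqref{E:Delta}, it represents
$\delta_mX\delta_m\inv = \sh(X)$.
\end{proof}

\begin{lemm}
\label{L:Middle}
Consider a standard decomposition.

$(i)$ Unless both sides have type~$4$, the word~$M$ contains a letter of level~$m-1$.

$(ii)$ If $c = 0$, the first letter of level~$m$ in~$M$, if any, is positive.

$(iii)$ If $M$ begins with $\s_m^b\,\kappa\,\s_{m-1}\inv$, where $b$ is an integer and all levels
in~$\kappa$ are at most~$m-3$, then $b = -c$.
\end{lemm}

\begin{proof}
$(i)$ Otherwise $[Z]$ lies both in $B_{m-1}\times\langle\s_m\rangle$ and in~$B_m$, hence
in~$B_{m-1}$. Let $i, i'$ be the integers attached to the two sides. By symmetry, we may assume
that the left side does not have type~4 and that $i \ge i'$. By~(S1) we have
$$X = h\inv\cdot\delta_{i-1}[Z]\delta_{i'-1}\inv\cdot h'$$
with $h$ in~$H_m^+$ and $h'$ positive. If $i < m$, the middle factor lies in~$B_{m-1}$. If
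$i = m$, then, by~\eqref{E:Delta}, it lies in~$H_m$ for $i' = m$, and in~$H_m\delta_{m-1}$ for
$i' < m$. In every case, $X$ has a left fraction whose denominator lies in~$B_{m-1}^+H_m^+$.
By~(G3), the sweeping braid~$P$ is a right divisor of that denominator. This contradicts
Lemma~\ref{L:Sweep}.

$(ii)$ Otherwise (S2) gives a positive braid~$x\s_m\inv$ with $x$ in~$B_m$. But two strands of
this braid have crossing number~$-1$.

$(iii)$ Let $Z$ be drawn from~$g$, with $g$ in~$B_m^+$, and put $x = g[\kappa]$. As $\kappa$
commutes with~$\s_m$, the braids $x$, $x\s_m^{c+b}$, and $x\s_m^{c+b}\s_{m-1}\inv$ are positive.
In~$x\s_m^{c+b}$, the strand that starts at position~$m+1$ has crossing number $c+b$ with one
strand, and $0$ with all others. Hence $c+b \ge 0$. If $c+b$ were positive, then $x\s_m^{c+b}$
would be right divisible by~$\s_m$ and~$\s_{m-1}$, hence by $\s_m\s_{m-1}\s_m$. The above strand
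would then have a positive crossing number with two strands.
\end{proof}

The factor~$\delta_m$ in a side of type~4 acts as a barrier, owing to the following observation.

\begin{lemm}
\label{L:Barrier}
Assume that $T$ contains no~$\s_1\inv$, and $r \ge 1$. In a word that begins with~$T\delta_r$, a
handle that begins in~$T$ and ends outside~$T$ has level at least~$r+2$.
\end{lemm}

\begin{proof}
The level is not~$1$, because the first letter after~$T$ is~$\s_1$. If the level~$j$ satisfied
$2 \le j \le r+1$, the handle would contain the letter~$\s_{j-1}$ of~$\delta_r$.
\end{proof}

If the left side has type~4, we call $LKN$ an \emph{outer factor}. If the right side has type~4,
we use the same name for the corresponding factor~$(LK'N')\inv$.

\begin{lemm}
\label{L:Step}
Assume that $W$ has a standard decomposition whose sides do not both have type~$4$. Consider a
permitted handle of~$W$ that is not contained in an outer factor. Then this handle is disjoint
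from the factors~$L^{\pm1}$, and reducing it gives a word that has a standard decomposition.
\end{lemm}

\begin{proof}
The first assertion follows from Lemma~\ref{L:Cap}. A handle contained in~$K$ changes~$K$ into a
cap of the same weight. A handle contained in~$M$ preserves (S1)--(S3), by
Lemmas~\ref{L:Drawn} and~\ref{L:Shallow}. By symmetry, it is enough to describe the effect on
the left side of a handle that begins in~$KF$ and does not end in~$K$. If that handle ends beyond~$M$,
the symmetric description applies at the same time to the right side. Let $\s_j^e$ be the first
letter of the handle.

We begin with two general observations. First, assume that the handle ends beyond~$F$, that
$j \le m-1$, and that $c = 0$ or $j \le m-2$. Then $KF$ becomes~$(KF)\cut j$, and we replace $f$
with~$f\s_j^{-e}$. If the handle ends in~$M$, then $Z$ becomes a reduct of~$\s_j^eZ$. If it ends
beyond~$M$, then $j \le m-2$ by Lemma~\ref{L:Middle}$(i)$, the word~$Z$ becomes a reduct
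of~$\s_j^eZ\s_j^{-e}$, and $f'$ is replaced with~$f'\s_j^{-e}$. So (S1) is preserved. If $Z$ was
drawn from~$g$, the new word is drawn from~$\Delta_m^2g\s_j^{-e}$, so (S2) is preserved too.

Second, if both ends of the handle lie in~$FMF'^{-1}$, the word of~(S3) undergoes the same
reduction. We shall see that a handle beginning in~$K$ has level~$1$ and only occurs in types
1, 2, 3, where $\mu \le a$. Such a step increases~$\mu$ by one, so it acts on the word of~(S3) as
a reduction that begins at the last letter of~$\s_1^{a+1-\mu}$. Hence (S3) is always preserved.

It remains to check that we obtain a side. Whenever $F$ is tame, the tameness of the new word
comes from Lemma~\ref{L:Tame}. When we form~$F\cut j$, we only have to check~(T1) for the added
letter~$\s_j^{-e}$. For $j \le m-1$ this letter does not cross the two red strands, because one of
them ends at position~$m+1$, so $\rr(F)$ is unchanged.

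\smallskip\noindent
Case 1: \emph{The handle begins in~$K$.} The type is not~4, by Lemma~\ref{L:Barrier}. By
Lemma~\ref{L:Cap}, we have $e = 1$ and $j \le 2$. The word~$F$ contains letters of level~$2$. If
the first one precedes all letters of level~$1$, it crosses a red strand with a black one and is
positive. So $j = 2$ is impossible. Hence $j = 1$, the cap becomes~$K\cut1$, and all letters of
level~$2$ in the handle are positive, like that of~$O_1$.

In types 1 and~2, the word~$F$ contains a letter of level~$1$, so the handle ends in~$F$. Just
before its last letter~$\s_1\inv$, position~$1$ is red, so position~$2$ is red too by~(T1). A
positive letter~$\s_2$ leaves a black strand at position~$2$. Hence no letter of level~$2$ precedes
this~$\s_1\inv$ in~$F$, and $F = \s_1\inv F_1$ with $F_1$ tame. The step replaces $F$ with~$F_1$, so
$\mu + \rr(F)$ is unchanged. The type is preserved, unless the deleted letter is the displayed
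letter~$\s_i\inv$ of type~2. In that case, we have $i = 1$, the word~$F_0$ only crosses black
strands, and we obtain type~3.

In type~3, we have $\mu = a$ and the handle ends beyond~$F$. Then $F$ becomes
$N\s_2\inv\delta_m$, and $f$ becomes~$h\inv\s_1\inv$. We obtain type~4.

\smallskip\noindent
Case 2: \emph{The handle is contained in~$F$.} In types 3 and~4, the word~$F$ has no handle.

In type~2, no handle ends at one of the final letters $\s_{i+1}, \dots, \s_m$, since each is
immediately preceded by a letter of the level below. Nor does a handle end at the displayed
letter~$\s_i\inv$. Indeed, this letter crosses the two red strands, whereas a positive
letter~$\s_i$ leaves a black strand at position~$i$. So the handle lies in~$F_0$, and the type is
preserved.

In type~1, the type is clearly preserved unless the handle ends at the final letter~$\s_{m-1}$.
Assume that it does, and write it $\s_{m-1}\inv v\s_{m-1}$. Along~$v$, positions $1, \dots, m-2$
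are black. By~(T2), position~$m$ is red at the beginning of~$v$. By~(T1), it is black at the end
of~$v$. So, by Lemma~\ref{L:Tame}$(i)$, the handle is $\s_{m-1}\inv\s_m\s_{m-1}$ up to
commutations, and it reduces to $\s_m\s_{m-1}\s_m\inv$. We transfer the final~$\s_m\inv$ from~$F$
to~$M$, and increase~$c$ by one. This decreases~$\rr(F)$ by one and gives a side of type~1. The
effect on~$Z$ is to insert a factor~$\s_m\s_m\inv$, which preserves (S1) and~(S2).

\smallskip\noindent
Case 3: \emph{The handle begins in~$F$ and ends beyond~$F$.} We have $j \le m-1$. Indeed, in type~1
no letter of level~$m$ is exposed. In the other types, a handle of level~$m$ would begin with the
final~$\s_m$. It would end in~$M$ by Lemma~\ref{L:Middle}$(i)$, which contradicts
Lemma~\ref{L:Middle}$(ii)$. Four possibilities remain.

(a) \emph{The type is $3$ or~$4$, or it is~$2$ and $j > i$.} The handle begins in the final
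increasing factor of~$F$, so $e = 1$. By~\eqref{E:Front}, the step inserts~$\s_{j+1}\inv$ before
that factor. In types 3 and~4, this letter is appended to~$N$. In type~2, it commutes
with~$\s_i\inv$ and is appended to~$F_0$, and (T1) holds for the added letter because
position~$j$ is black at the end of~$F$. In types 2 and~3 we have
$f\s_j\inv = (\s_jh)\inv\delta_{i-1}$ with $j \ge 2$. In type~4, the inverse of~$f\s_j\inv$ is
positive. So the type is preserved.

(b) \emph{The type is~$2$ and $j = i$.} Then $e = -1$. At the end of~$F$, position~$i$ is red and
position~$i+1$ is black, so the added letter~$\s_i$ satisfies~(T1). We find
$$F\cut i = F_0\,\s_{i+1}\s_i\cdot\s_{i+1}\inv\,\s_{i+2}\cdots\s_m,
\qquad f\s_i = h\inv\delta_i.$$
For $i+1 < m$, this is type~2, with $i+1$ in place of~$i$. For $i+1 = m$, we transfer the
final~$\s_m\inv$ to~$M$ as in Case~2, and we obtain type~1 with $c = 1$.

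(c) \emph{The type is~$2$ and $j < i$, or it is~$1$ and $j \le m-2$.} At the end of~$F$, positions
$1, \dots, j$ are black. So they are black just after the exposed letter~$\s_j^e$. If $e$ were~$-1$,
then, just before that letter, position~$j$ would be red by~(T2) and position~$j+1$ would be
black, against~(T1). So $e = 1$, and the added letter~$\s_j\inv$ satisfies~(T1).

For $j \le i-2$, the word~$F\cut j$ still ends with $\s_i\inv\s_{i+1}\cdots\s_m$ in type~2, and
with~$\s_{m-1}$ in type~1. We have $f\s_j\inv = (\s_{j+1}h)\inv\delta_{i-1}$, so the type is
preserved. For $j = i-1$, the type is~2, and the displayed letter~$\s_i\inv$ becomes
$\s_i\inv\s_{i-1}\inv\s_i$. We have $f\s_{i-1}\inv = h\inv\delta_{i-2}$, so we obtain type~2, with
$i-1$ in place of~$i$.

(d) \emph{The type is~$1$ and $j = m-1$.} Then $e = 1$, and the handle ends in~$M$ by
Lemma~\ref{L:Middle}$(i)$. As the handle is permitted, Lemma~\ref{L:Middle}$(iii)$ applies, and
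$M$ begins with~$\s_m^{-c}$. Before reducing, we transfer this prefix to~$F$, which remains tame,
and we replace~$c$ with~$0$. This preserves $\rr(F) + c$. It deletes a prefix~$\s_m^c\s_m^{-c}$
from~$Z$, so it preserves (S1) and~(S2), and the first general observation now applies. The added
letter~$\s_{m-1}\inv$ satisfies~(T1), since position~$m-1$ is black. At least one
letter~$\s_m\inv$ was transferred, so, after reduction, $F$ ends with $\s_{m-1}\inv\s_m$, and $f$
is~$h\inv\delta_{m-2}$. We obtain type~2 with $i = m-1$.
\end{proof}

\subsection{Completing the turn}

\begin{proof}[Proof of Proposition~\ref{P:Turn}]
Fix a sequence of reductions that realizes the handle complexity of $LDYD\inv L\inv$. We proceed
in three steps.

\smallskip\noindent
Step 1: \emph{The two sides meet.} For the moment, assume that the sequence reduces no handle
with both ends in outer factors. A word with a standard decomposition is not definite, since
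both caps contain~$\s_1$. So, by Lemmas~\ref{L:Start} and~\ref{L:Step}, the sequence reaches a
word whose two sides have type~4. This word is
\begin{equation}
\label{E:Meet}
LKN\cdot\delta_r\,M\,\delta_r\inv\cdot(LK'N')\inv
\end{equation}
with $r = m$. More generally, consider the words~\eqref{E:Meet} with $0 \le r \le m$ in which

- $K, K'$ are caps of weight $a+1$, and $N, N'$ are negative words without~$\s_1\inv$,

- the word $N\delta_rM\delta_r\inv N'^{-1}$ is shallow and represents~$\sh(X)$,

- if $r = m$, we have a standard decomposition, and, if $r < m$, all levels in~$M$ are smaller
than~$r$.

\noindent We still call $LKN$ and $(LK'N')\inv$ the outer factors.

Assume $r \ge 1$, and consider a permitted handle with an end in~$\delta_rM\delta_r\inv$. Its
level is at most~$r$, so it is contained in that factor by Lemma~\ref{L:Barrier}. If it lies
in~$M$, the above properties are preserved. If it begins at a letter~$\s_j$ of~$\delta_r$ with
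$j < r$, then it ends in~$M$, since otherwise it would contain both~$\s_{j+1}$
and~$\s_{j+1}\inv$. As in Case~3(a) above, the step appends~$\s_{j+1}\inv$ to~$N$ and replaces~$M$
with a reduct of~$\s_jM$, and the properties are preserved. The same holds on the right. Finally,
assume that one end of the handle is the last letter of~$\delta_r$ or the first letter
of~$\delta_r\inv$. Then the handle is $\s_rM\s_r\inv$. This is clear for $r < m$, and it follows
from Lemma~\ref{L:Middle}$(ii)$ and its symmetric counterpart for $r = m$. So all levels in~$M$
are smaller than~$r-1$, and the step replaces $r$ with~$r-1$.

None of these words is definite, so the sequence reaches a word~\eqref{E:Meet} with $r = 0$.
Then $M$ is empty.

\smallskip\noindent
Step 2: \emph{Removing the assumption.} We show that the sequence can be reordered so that, until
$r = 0$ is reached, it reduces no handle with both ends in outer factors. Suppose that an initial
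part of the sequence has this property. It leads to a word~$W$ that has a standard decomposition,
or that has the form~\eqref{E:Meet}. If $r = 0$ we are done. Otherwise, call \emph{inner factor}
the complement of the outer factors in~$W$. Consider the maximal block of subsequent steps whose
handles have both ends outside the inner factor.

By Lemma~\ref{L:Barrier} and induction, each handle of this block either lies on one side of the
inner factor and has level at least~$2$, or it contains the inner factor
of~\eqref{E:Meet} and has level at least~$r+2$. So the block changes neither the inner factor nor
the letters of level~$1$. In particular, the word is not definite after the block, and there is a
next step. Its handle has an end in the inner factor, so, by Lemma~\ref{L:Barrier} again, it is
contained in the inner factor. Moreover, in the case of~\eqref{E:Meet}, this step creates no letter
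of level larger than~$r$. Hence it can be performed before the block. This changes neither the
resulting word nor the numbers of trivial and nontrivial steps. The initial part has become one
step longer, and we iterate.

\smallskip\noindent
Step 3: \emph{Reducing the fraction.} We may now assume that the sequence goes through
$$L\cdot KNN'^{-1}K'^{-1}\cdot L\inv,$$
and that the factors~$L^{\pm1}$ have not been involved so far. Write $NN'^{-1} = \sh(p\inv q)$,
where $p$ and~$q$ are positive $m$-strand words. As $NN'^{-1}$ is shallow and represents~$\sh(X)$,
Lemma~\ref{L:Shallow}$(iii)$ gives $[p] = P$ and $[q] = Q$.

The cap~$K$ has positive weight. Let $j \ge 2$ be minimal with $\mu_j > 0$, and let $G$ be the
prefix of~$K$ that ends with~$\s_j^{-\mu_j}$. Up to commutations, we have
$K = G\,\rho_{j-1}\,\s_j\cdots\s_2$. Treating~$K'$ in the same way, we write the current word as
\begin{equation}
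\label{E:Last}
LG\rho_{j-1}\cdot V\cdot(LG'\rho_{j'-1})\inv,
\end{equation}
where $V$ has no letter of level~$1$. With a word of this form we associate
$$\widetilde V = \s_m\cdots\s_{j+1}\,V\,(\s_m\cdots\s_{j'+1})\inv.$$
At this point, we have $\widetilde V = \sh(\rho_{m-1}p\inv q\rho_{m-1}\inv)$.

Consider a step of level at least~$2$ from a word~\eqref{E:Last}. The only exposed letter
of~$LG\rho_{j-1}$ is the final~$\s_1$. Indeed, the last letter of level~$l$ is followed by a letter
of level~$l-1$, which lies in~$\rho_{j-1}$ for $2 \le l \le j$, in~$\s_j^{-\mu_j}$ for $l = j+1$, and
in~$O_{l-2}$ for $l \ge j+2$. So the handle lies in one of the three factors of~\eqref{E:Last}. If
it lies in~$V$, then $\widetilde V$ undergoes the same reduction. If it lies in the left factor, it
is some~$O_l\s_l\inv$ inside~$G$, by Lemma~\ref{L:Cap}. Then $j$ and~$V$ are unchanged, unless
$l = j$ and $\mu_j = 1$. In the latter case, $O_j\s_j\inv\rho_{j-1}$ becomes
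$\s_{j+1}\inv\rho_j\s_{j+1}$, so $j$ and~$V$ become $j+1$ and~$\s_{j+1}V$. The right factor is
symmetric. Thus the form~\eqref{E:Last} persists, and only the steps inside~$V$
change~$\widetilde V$.

The unique handle of level~$1$ in~\eqref{E:Last} is $\s_1V\s_1\inv$, and the sequence must
eventually reduce it. Just before that step, the handle is permitted. As $j$ and~$j'$ are at
least~$2$, this means that $\sh\inv(\widetilde V)$ is definite. So, by~\eqref{E:Hyp}, at least
$\theta$~nontrivial steps have been performed. At that moment the word is~$LY'L\inv$ for some
reduct~$Y'$ of~$DYD\inv$, and at least $\hc(LY'L\inv)$ nontrivial steps remain.
\end{proof}

\section{Lower bounds}

In Proposition~\ref{P:Turn} we do not control which words $p, q$ are produced. To iterate it, we
need fractions that remain hard whichever positive words express them. Throughout this section,
$k$ is a fixed positive integer.

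\subsection{Hard pairs}

\begin{defi}
A pair $(x, x')$ of positive $n$-strand words is \emph{$\theta$-hard} if the following conditions
hold for all positive $n$-strand words $\kappa, \kappa'$ without~$\s_1$:

(H1) up to commutations, every positive word equivalent to $\kappa\s_1\Omega_nx$ has the form
$\hat\kappa\s_1\Omega_n\hat x$, with $\hat\kappa$ equivalent to~$\kappa$ and $\hat x$ equivalent
to~$x$, and similarly for~$x'$;

(H2) the braids $[\kappa\s_1\Omega_nx]$ and $[\kappa'\s_1\Omega_nx']$ have no nontrivial common
right divisor;

(H3) we have $\hc(\hat x\,\hat x'^{-1}) \ge \theta$ for all positive words $\hat x, \hat x'$
equivalent to $x, x'$.
\end{defi}

\begin{lemm}
\label{L:Base}
There exists a $k^2$-hard pair of $3$-strand words of height at most $2k+1$.
\end{lemm}

\begin{proof}
Put $E = \s_2\s_1^2\s_2$, $x = \Omega_3^k$, and $x' = \s_1\s_2E^k$. The bound on the height is
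clear. The words $\kappa\s_1\Omega_3x$ and $\kappa'\s_1\Omega_3x'$ contain no factor $\s_1\s_2\s_1$
or $\s_2\s_1\s_2$. So each of them, and each of their factors, is the only positive word of its
braid. As they end with different letters, (H1) and~(H2) hold.

On three strands, the handles of level~$2$ are the factors~$\s_2^e\s_2^{-e}$. As seen in the proof of
Lemma~\ref{L:Wall}, a reduct of~$xx'^{-1}$ has at most one handle of level~$1$. So, up to free
reduction of the powers of~$\s_2$, the successive steps of level~$1$ are uniquely determined. For
$t \ge 0$ we find the following, where each arrow shows the number of steps of level~$1$:
\begin{align*}
\Omega_3\,\s_2^{-2t}\s_1^{2t}\,E\inv
&\xrightarrow{\ 2t\ } \s_1\s_2^2\s_1\,\s_2^{-2t-1}\,\s_1\inv\s_2^{2t}\s_1\inv\s_2\inv\\
&\xrightarrow{\ 1\ } \s_1\s_2\,\s_1^{-2t-1}\,\s_2^{2t+1}\s_1\inv\s_2\inv\\
&\xrightarrow{2t+1} \s_2^{-2t-1}\,\s_1\s_2^{2t+2}\s_1\inv\,\s_2\inv
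\ \xrightarrow{\ 1\ }\ \s_2^{-2t-2}\s_1^{2t+2}.
\end{align*}
All these steps are nontrivial. Starting from $xx'^{-1} = \Omega_3^kE^{-k}\s_2\inv\s_1\inv$, they
occur for $t = 0, \dots, k-1$. Hence $\hc(xx'^{-1}) \ge 2k^2+k$, which gives~(H3).
\end{proof}

\subsection{Adding one strand}

\begin{prop}
\label{P:Induction}
Assume $m \ge 3$. If there exists a $\theta$-hard pair of $m$-strand words of height at most~$s$,
then there exists a $k\theta$-hard pair of $(m+1)$-strand words of height at most $s+2k+6m$.
\end{prop}

We first turn the given pair into an input for Proposition~\ref{P:Turn}. Below, $\delta$ stands
for~$\delta_{m-1}$, and $\tau$ for~$\Delta_{m-1}^2$.

\begin{lemm}
\label{L:Core}
Under the hypothesis of Proposition~\ref{P:Induction}, there exist $A, A'$ in~$B_m^+$, of height at
most $s+4m$, with the following properties.

$(i)$ The braids $A, A'$ are nontrivial and have no nontrivial common right divisor. Neither is left
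divisible by a generator~$\s_j$ with $j \le m-2$.

$(ii)$ For $t \ge 0$, put $z_t = \tau^{-t}AA'^{-1}\tau^t$, and let $P_t\inv Q_t$ be the irreducible
left fraction of~$\delta z_t\delta\inv$. Then $P_t$ and~$Q_t$ are sweeping, and \eqref{E:Hyp} holds
for all positive words $p, q$ that represent them.
\end{lemm}

\begin{proof}
Let $(x,x')$ be the given pair. Put $R = [\rev(\s_1\Omega_mx)]$ and $R' = [\rev(\s_1\Omega_mx')]$.
Let $A_0A_0'^{-1}$ be the irreducible right fraction of $(R\delta)\inv(R'\delta)$. The
word~$\s_1\Omega_m$ has length $4m-7$ and $\delta$ has height one, so there are positive braids
$g, g'$ with $R\delta g = R'\delta g' = \Delta_m^{s+4m}$. Then $A_0A_0'^{-1} = gg'^{-1}$. By (G3)
and~(G4), the braids $A_0$ and~$A_0'$ have height at most $s+4m$.

Write $A_0 = \lambda A$ and $A_0' = \lambda'A'$, with $A, A'$ positive and $\lambda, \lambda'$
in~$B_{m-1}^+$ of maximal length. This gives the bound on the height, and all of~$(i)$ except
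nontriviality. By~\eqref{E:Delta}, we have
\begin{equation}
\label{E:Fraction}
\delta z_t\delta\inv = \bigl(R\,\sh(\lambda\tau^t)\bigr)\inv\bigl(R'\,\sh(\lambda'\tau^t)\bigr).
\end{equation}
The braids $\sh(\lambda\tau^t)$ and $\sh(\lambda'\tau^t)$ lie in~$H_m^+$. So, by~(H2) read
backwards, the fraction~\eqref{E:Fraction} is irreducible. Its terms $P_t$ and~$Q_t$ have words that
contain the factor~$\Omega_m\s_1$. Hence they are sweeping, and they do not divide~$\Delta_m$.

Suppose $A = 1$. As $\delta$ divides~$\Delta_m$, the braid $\delta z_0\delta\inv$ is then the product
of~$\Delta_m$ and a negative braid. So it has a left fraction with numerator~$\Delta_m$, and $Q_0$
divides~$\Delta_m$, a contradiction. Symmetrically, $A'$ is nontrivial.

Finally, let $p, q$ be positive words representing $P_t, Q_t$. By~(H1), we have
$\rev(p) = \hat\kappa\s_1\Omega_m\hat x$ and $\rev(q) = \hat\kappa'\s_1\Omega_m\hat x'$, where
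$\hat\kappa, \hat\kappa'$ contain no~$\s_1$, and $\hat x, \hat x'$ are equivalent to $x, x'$. So the
mirror image of $\rho_{m-1}p\inv q\rho_{m-1}\inv$ is
$$y\,\Omega_m\,\hat x\hat x'^{-1}\,\Omega_m\inv\,y'^{-1},$$
with $y = \s_{m-1}\inv\cdots\s_1\inv\hat\kappa\s_1$ and
$y' = \s_{m-1}\inv\cdots\s_1\inv\hat\kappa'\s_1$. Lemma~\ref{L:Wall} and~(H3) give~\eqref{E:Hyp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Induction}]
Let $A, A'$ be as in Lemma~\ref{L:Core}, and let $w, w'$ be positive words that represent them. With
$D$ as in Section~2, put
$$L_0 = \s_1\s_2^2\cdots\s_{m-1}^2, \qquad x = L_0D^{k+1}w, \qquad x' = L_0D^{k+1}w'.$$
The word~$L_0$ has length $2m-3$, and $O$ and~$U$ have height one. So $x$ and~$x'$ have height at
most $s+2k+6m$. We show that $(x,x')$ is $k\theta$-hard. Put $J = J_0D^{k+1}$, where
$$J_0 = \s_1\Omega_{m+1}L_0
= \s_1^2\s_2^2\cdots\s_m^2\cdots\s_2^2\s_1^2\s_2^2\cdots\s_{m-1}^2.$$

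\begin{claim}
Let $\kappa$ be a positive word without~$\s_1$. Up to commutations, every positive word equivalent
to~$\kappa Jw$ is $\hat\kappa J\hat w$, with $\hat\kappa$ equivalent to~$\kappa$ and $\hat w$
equivalent to~$w$. The same holds for~$w'$.
\end{claim}

By~(G1), it is enough to show that this form is preserved when a relation of length three is applied,
possibly after commutations. Such a relation involves two consecutive occurrences of some~$\s_j$ that
are separated by exactly one \emph{neighbor}, that is, by exactly one letter~$\s_{j\pm1}$. Every
generator occurs in~$J$. So it is enough to check that, in~$\hat\kappa J\hat w$, two consecutive
occurrences of~$\s_j$, at least one of which lies in~$J$, are never separated by exactly one
neighbor. The relation then takes place inside~$\hat\kappa$ or inside~$\hat w$. There are five cases.

- The occurrences lie in $\hat\kappa$ and~$J_0$. Then $j \ge 2$, and $\s_{j-1}^2$ separates them.

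- Both lie in~$J_0$. Then the number of neighbors between them is even.

- They lie in $J_0$ and~$D^{k+1}$. They are separated by~$\s_{j+1}^2$ for $j \le m-2$, and
by~$\s_{m-1}^2$ for $j = m$. For $j = m-1$, they are adjacent.

- Both lie in~$D^{k+1}$. A single neighbor between them would give three strands that cross
pairwise. But each crossing of~$D^{k+1}$ involves exactly one of the last two strands.

- They lie in $D^{k+1}$ and~$\hat w$. For $j \le m-2$, the last~$\s_j$ of~$D$ is followed in~$D$
by a letter~$\s_{j+1}$. The first~$\s_j$ of~$\hat w$ is preceded in~$\hat w$ by a neighbor, because
$A$ is not left divisible by~$\s_j$. This makes two neighbors. For $j = m-1$, the occurrences are
adjacent, because $D$ ends with~$\s_{m-1}$ and, by Lemma~\ref{L:Core}$(i)$, the word~$\hat w$ begins
with~$\s_{m-1}$.

This proves the claim, hence~(H1).

For~(H2), assume that $\s_j$ is a right divisor of~$[\kappa Jw]$. By the claim, in some
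word~$\hat\kappa J\hat w$, the last~$\s_j$ is followed by no neighbor. This letter lies in~$\hat w$.
Indeed, for $j \ne m-1$, the last~$\s_j$ of~$J$ is followed by a neighbor in~$J$, and $\hat w$
contains~$\s_{m-1}$. So $\s_j$ is a right divisor of~$A$. The same argument applies to~$A'$, and (H2)
follows from Lemma~\ref{L:Core}$(i)$.

For~(H3), apply the claim with $\kappa$ empty and cancel the prefix~$\s_1\Omega_{m+1}$. This shows
that, up to commutations, positive words equivalent to $x$ and~$x'$ have the form
$\hat x = L_0D^{k+1}\hat w$ and $\hat x' = L_0D^{k+1}\hat w'$, with $[\hat w] = A$ and
$[\hat w'] = A'$. Put $Y_1 = D\hat w\hat w'^{-1}D\inv$. This word is positive--negative, hence
shallow. By~\eqref{E:D}, it represents $\s_m^{-2}z_1\s_m^2$.

Assume $1 \le t \le k$, and let $Y_t$ be a shallow word that represents $\s_m^{-2t}z_t\s_m^{2t}$. By
Lemma~\ref{L:Core}$(ii)$, we can apply Proposition~\ref{P:Turn} with $z = z_t$, $a = 2t$, and
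$L = L_0D^{k-t}$. We obtain a reduct~$Y_{t+1}$ of~$DY_tD\inv$ satisfying
$$\hc\bigl(L_0D^{k-t+1}\,Y_t\,(L_0D^{k-t+1})\inv\bigr)
\ge \theta + \hc\bigl(L_0D^{k-t}\,Y_{t+1}\,(L_0D^{k-t})\inv\bigr).$$
By Lemma~\ref{L:Shallow} and~\eqref{E:D}, the word~$Y_{t+1}$ is shallow and represents
$\s_m^{-2t-2}z_{t+1}\s_m^{2t+2}$. For $t = 1$, the left-hand side is $\hc(\hat x\hat x'^{-1})$. Adding
the $k$~inequalities gives $\hc(\hat x\hat x'^{-1}) \ge k\theta$.
\end{proof}

\subsection{The worst case complexity}

The results stated in the introduction now follow.

\begin{proof}[Proof of Proposition~1]
By Lemma~\ref{L:Base} and Proposition~\ref{P:Induction}, there exists a $k^{n-1}$-hard pair $(x,x')$
of $n$-strand words of height at most $n(2k+6n)$. As $\Omega_n$ has length less than~$4n$, the
words $\Omega_nx$ and~$\Omega_nx'$ have height at most $2n(k+4n)$, hence at most~$s$. So there are
positive words $y, y'$ such that $y\Omega_nx$ and $y'\Omega_nx'$ both represent~$\Delta_n^s$. Put
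$$u = \rev(y\Omega_nx), \qquad v = \rev(y'\Omega_nx').$$
These words represent~$\Delta_n^s$ too. The mirror image of~$u\inv v$ is
$y\Omega_n\,xx'^{-1}\,\Omega_n\inv y'^{-1}$. By Lemma~\ref{L:Wall} and~(H3), we obtain
$\hc(u\inv v) \ge k^{n-1}$. As the empty word is definite, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~2]
For $s = 2n(k+4n)$, the word~$u\inv v$ of Proposition~1 has length $sn(n-1)$, which is at most
$2n^3(k+4n)$. For the first point, we fix~$n$ and take $k = \lfloor\ell/(2n^3)\rfloor - 4n$. This is
at least $\ell/(4n^3)$ for $\ell$ large enough, so $C_n = (4n^3)^{1-n}$ is suitable. For the second
point, we take $k = n = \lfloor(\ell/10)^{1/4}\rfloor$. The length is at most~$10n^4$, hence at
most~$\ell$. The number of steps is at least~$n^{n-1}$, which exceeds $2^{\ell^{1/4}}$ for $\ell$ large
enough.
\end{proof}

\begin{rema}
\label{R:Dist}
The difficulty comes from the method, not from the distance between the words. Any two equivalent
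positive $n$-strand words of length~$\ell$ are connected by $O(n^4\ell^2)$ braid relations. Indeed,
view each word as a product of $\ell$~divisors of~$\Delta_n$. Its greedy normal form is reached after
$O(\ell^2)$ transfers of a left divisor from one factor to the previous one \cite[Chap.~9]{Eps}. Each
transfer, as well as the final comparison of each factor, amounts to changing the reduced expression
of one permutation. By \cite[Proposition~1]{AuD}, this takes $O(n^4)$ relations. So, for $k = n$ and
$s = 10n^2$, the words of Proposition~1 are at a distance polynomial in~$n$, whereas handle reduction
needs at least $n^{n-1}$ steps to compare them.
\end{rema}

In our construction each factor~$k$ uses one new strand, and we see no way of reusing a strand. This
suggests the following replacement for the quadratic conjecture.

\begin{ques}
For fixed $n \ge 4$, does every sequence of handle reductions from an $n$-strand word of length~$\ell$
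have $O(\ell^{n-1})$ steps?
\end{ques}

By Proposition~2, no smaller exponent is possible.

\begin{thebibliography}{99}

\bibitem{AuD} M.~Autord and P.~Dehornoy, \emph{On the distance between the expressions of a
permutation}, European J. Combin. \textbf{31} (2010), 1829--1846.

\bibitem{Dff} P.~Dehornoy, \emph{Groups with a complemented presentation}, J. Pure Appl. Algebra
\textbf{116} (1997), 115--137.

\bibitem{Dfo} P.~Dehornoy, \emph{A fast method for comparing braids}, Adv. Math. \textbf{125} (1997),
200--235.

\bibitem{Dhh} P.~Dehornoy, \emph{Still another approach to the braid ordering}, Pacific J. Math.
\textbf{232} (2007), 139--176.

\bibitem{DDRW} P.~Dehornoy, with I.~Dynnikov, D.~Rolfsen, and B.~Wiest, \emph{Ordering Braids}, Math.
Surveys and Monographs, vol.~148, Amer. Math. Soc., 2008.

\bibitem{DeW} P.~Dehornoy and B.~Wiest, \emph{On word reversing in braid groups}, Internat. J. Algebra
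Comput. \textbf{16} (2006), 941--957.

\bibitem{ElM} E.\,A.~Elrifai and H.\,R.~Morton, \emph{Algorithms for positive braids}, Quart. J. Math.
Oxford \textbf{45} (1994), 479--497.

\bibitem{Eps} D.~Epstein, J.~Cannon, D.~Holt, S.~Levy, M.~Paterson, and W.~Thurston, \emph{Word
Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{Fec} H.~Fechtner, \emph{Braid groups in Lean: formalizing Dehornoy's subword reversing
algorithm}, arXiv:2611.09787.

\bibitem{Gar} F.\,A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford
\textbf{20} (1969), 235--254.

\bibitem{Mar} T.~Marc, \emph{Computing distances in braid-move graphs, higher Bruhat orders, and
oriented-matroid mutation graphs is NP-hard}, arXiv:2610.03808.

\bibitem{ReR} V.~Reiner and Y.~Roichman, \emph{Diameter of graphs of reduced words and galleries},
Trans. Amer. Math. Soc. \textbf{365} (2013), 2779--2802.

\end{thebibliography}

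\end{document}
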